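\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Removing edges from planar graphs to obtain acyclic colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m'_k(G)$ be the least number of edges whose removal from a graph $G$ leaves an acyclically $k$-colorable graph. For planar graphs on $n$ vertices, Lo, Seamone and Zhu obtained the bounds $m'_3(G)\le(13n-42)/10$ and $m'_4(G)\le(3n-12)/5$. We settle the case of three colors: every planar graph on $n\ge3$ vertices satisfies $m'_3(G)\le n-3$, and every triangulation attains this bound. For four colors we prove that $m'_4(G)\le(36n-120)/65$ when $n\ge4$. We also give planar graphs with $m'_4(G)\ge\lfloor(n-3)/3\rfloor$, where the previous lower bound was $(n-2)/4$. The optimal coefficient of $n$ for four colors remains open.
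\end{abstract}

\section{Introduction}\label{sec:intro}

A vertex coloring is \emph{acyclic} if it is proper and every cycle receives at least three colors. The notion is due to Gr\"unbaum~\cite{Gr}, and Borodin~\cite{Bo} showed that five colors suffice for an acyclic coloring of any planar graph. Four colors do not always suffice. Lo, Seamone and Zhu~\cite{LSZ} introduced two parameters that measure how far a graph is from being acyclically $k$-colorable.

\begin{definition}
Let $G$ be a graph and $k$ a positive integer.
\begin{itemize}
\item $m'_k(G)$ is the least number of edges whose removal leaves a graph with an acyclic $k$-coloring.
\item $m_k(G)$ is defined in the same way, except that the coloring must already be proper on $G$. It is infinite if $G$ has no proper $k$-coloring.
\end{itemize}
\end{definition}

For a planar graph $G$ on $n\ge5$ vertices, it is proved in~\cite{LSZ} that $m_4(G)\le n-5$, and that $m_3(G)\le n-3$ if $G$ is 3-colorable. Both bounds are sharp. For the other parameter, the bounds obtained there are
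\[
m'_3(G)\le\frac{13n-42}{10}\qquad\text{and}\qquad m'_4(G)\le\frac{3n-12}{5},
\]
together with examples for which $m'_4(G)\ge(n-2)/4$. We are not aware of any later improvement.

In Section~\ref{sec:three} we show that removing $n-3$ edges suffices for three colors in \emph{every} planar graph, whether or not it is 3-colorable, and that every triangulation needs exactly this many. Unlike the edge sets found for $m_3$ in~\cite{LSZ}, ours are not claimed to form a forest.

The rest of the paper concerns four colors. As in~\cite{LSZ}, we start from an acyclic 5-coloring and eliminate one color. The new point is that, on average, the recolored vertices must reconnect a linear number of 2-colored components. In Section~\ref{sec:merge} we quantify this by a dimension count, which is effective when many vertices see all four other colors. In Section~\ref{sec:four} we treat the remaining vertices and deduce that
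\[
m'_4(G)\le\frac{36n-120}{65}<0.554\,n .
\]
This is smaller than $(3n-12)/5$ for all $n>12$. We then raise the lower bound to $\lfloor(n-3)/3\rfloor$.

Mondal, Nishat, Rahman and Whitesides~\cite{MNRW} studied the related problem in which edges are subdivided instead of removed. They proved lower bounds of $1.28n$ and $0.3n$ on the number of subdivided edges for three and four colors, respectively. Removing an edge is at least as effective as subdividing it, so these results do not bound $m'_k$ from below. Canonical orderings, our tool in Section~\ref{sec:three}, have been used for that problem as well. The dimension count in Section~\ref{sec:merge} was suggested by regarding colors as locations of a framework, as in the study of rigidity with few locations~\cite{AN}, but no rigidity theory is needed.

Graphs are finite and simple, $d(v)$ is the degree of $v$, and $[k]=\{1,\dots,k\}$. From now on a \emph{$k$-coloring} is any map $\varphi$ from $V(G)$ to a set of $k$ colors; \emph{it need not be proper}. For distinct colors $i,j$, let $G_{ij}$ be the graph on $\varphi^{-1}(i)\cup\varphi^{-1}(j)$ whose edges are the edges of $G$ with one end of each color. Its components are the \emph{$ij$-chains}. Chains belonging to different pairs of colors are regarded as different, and $c(G,\varphi)$ denotes the total number of chains.

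A largest subgraph on which $\varphi$ is acyclic consists of a spanning tree of each chain. Each vertex lies in $k-1$ chains, so this subgraph has $(k-1)|V(G)|-c(G,\varphi)$ edges. Hence
\begin{equation}\label{eq:count}
m'_k(G)=|E(G)|-(k-1)|V(G)|+\min_\varphi c(G,\varphi),
\end{equation}
where the minimum is over all $k$-colorings. For proper colorings this count appears in~\cite{LSZ}. The parameter $m'_k$ does not increase on passing to a subgraph. It therefore suffices to prove upper bounds for plane triangulations, which have $3n-6$ edges.

\section{A sharp bound for $m'_3(G)$}\label{sec:three}

We use the canonical ordering of de Fraysseix, Pach and Pollack in the following form.

\begin{lemma}[\cite{FPP}]\label{lem:canonical}
Every plane triangulation on $n\ge3$ vertices has a vertex ordering $v_1,\dots,v_n$ and paths $P_2,\dots,P_n$ such that $P_2=v_1v_2$ and the following holds for $3\le r\le n$. The neighbors of $v_r$ in $\{v_1,\dots,v_{r-1}\}$ are the vertices of a subpath $w_1\dots w_d$ of $P_{r-1}$ with $d\ge2$, and $P_r$ is obtained from $P_{r-1}$ by replacing this subpath with $w_1v_rw_d$.
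\end{lemma}

\begin{theorem}\label{thm:three}
Every planar graph $G$ on $n\ge3$ vertices satisfies $m'_3(G)\le n-3$. Equality holds whenever $G$ is a triangulation.
\end{theorem}

\begin{proof}
We may assume that $G$ is a plane triangulation, ordered as in Lemma~\ref{lem:canonical}. We construct a 3-coloring $\varphi$ and a spanning subgraph $H$ one vertex at a time, keeping each path $P_r$ properly colored. Begin with $\varphi(v_1)=1$, $\varphi(v_2)=2$ and the edge $v_1v_2$.

For $r\ge3$, let $w_1\dots w_d$ be the path of earlier neighbors of $v_r$. Put $w=w_d$ if $\varphi(w_d)\ne\varphi(w_1)$, and $w=w_2$ otherwise. Since $P_{r-1}$ is properly colored, $\varphi(w)\ne\varphi(w_1)$ in both cases. Give $v_r$ the third color, and add the edges $v_rw_1$ and $v_rw$ to $H$. The color of $v_r$ differs from those of $w_1$ and $w_d$, so $P_r$ is properly colored.

The resulting graph $H$ has $2n-3$ edges, and $\varphi$ is proper on $H$. In any cycle of $H$, the vertex that comes last in the ordering and its two neighbors on the cycle have three different colors. Thus $\varphi$ is acyclic on $H$, and $m'_3(G)\le(3n-6)-(2n-3)=n-3$.

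Conversely, every 3-coloring of $G$ has at least three chains, since each vertex lies in two chains and no two vertices of different colors lie in the same two. (If only one color is used, there are $2n$ chains.) So \eqref{eq:count} gives $m'_3(G)\ge(3n-6)-2n+3=n-3$.
\end{proof}

\section{Merging two colors of an acyclic 5-coloring}\label{sec:merge}

Throughout this section, $G$ is a plane triangulation on $n\ge4$ vertices and $\psi\colon V(G)\to[5]$ is an acyclic coloring, which exists by Borodin's theorem~\cite{Bo}. We write $V_i=\psi^{-1}(i)$. The graphs $G_{ij}$ and the chains refer to $\psi$ unless another coloring is named.

The neighbors of a vertex $v$, in their cyclic order, form a cycle called the \emph{link} of $v$. As $\psi$ is acyclic, at least three colors occur on each link.

\begin{definition}
A vertex $v$ is \emph{full} if four colors occur on its link. Otherwise $v$ is \emph{deficient}, and the unique color other than $\psi(v)$ that is absent from its link is the \emph{missing color} of $v$. We denote the number of full vertices by $t$.
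\end{definition}

Every chain is a tree, so
\begin{equation}\label{eq:chains}
c(G,\psi)=4n-(3n-6)=n+6 .
\end{equation}
The chains consisting of a single vertex correspond bijectively to the $n-t$ deficient vertices. Hence exactly $t+6$ chains contain an edge; we call them \emph{nontrivial}. The three edges of a face lie in three different chains, which we call the \emph{chains of the face}. A sequence of faces is \emph{good} if each of its faces has a chain that is not a chain of any earlier face.

\begin{lemma}\label{lem:good}
There is a good sequence of at least $(3t+14)/5$ faces.
\end{lemma}

\begin{proof}
Given a good sequence, call a chain \emph{seen} if it is a chain of some face in the sequence. We start with a single face, so that three chains are seen. We claim that, as long as some nontrivial chain is unseen, we can append $\ell$ faces for some $\ell\in\{1,2,3\}$ so that the sequence remains good and at most $2\ell-1$ further chains become seen. The lemma follows from this claim. Indeed $2\ell-1\le5\ell/3$, so the final length $r$ satisfies $t+6\le3+\frac53(r-1)$.

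If some face has exactly two seen chains, we append it. So assume that there is no such face. Call a face \emph{old} if its three chains are seen, and \emph{new} otherwise. Then every new face has at most one seen chain. Faces of both kinds exist, so the set $B$ of edges lying between an old face and a new face is nonempty. Each edge of $B$ lies in a seen chain.

At each vertex incident with $B$, pair two edges of $B$ if they bound the same maximal run of consecutive new faces around that vertex. These pairings decompose $B$ into closed trails. If $\psi(x)=\psi(y)$ held for every pair $\{ux,uy\}$, then each of these trails would be 2-colored and would contain a 2-colored cycle. Hence some vertex $u$ has consecutive neighbors $x_0,\dots,x_m$ such that
\[
ux_0,\,ux_m\in B,\qquad \psi(x_0)\ne\psi(x_m),\qquad\text{and all faces }ux_{p-1}x_p\ (p\in[m])\text{ are new}.
\]

Say $\psi(u)=5$. For $j\in[4]$, let $K_j$ be the $5j$-chain containing $u$, and call the color $j$ \emph{marked} if $K_j$ is seen. The colors $\psi(x_0)$ and $\psi(x_m)$ are marked. They are joined by a walk in the graph $Q$ on $[4]$ whose edges are the pairs $\psi(x_{p-1})\psi(x_p)$ for $p\in[m]$. Let $j_0j_1\dots j_\ell$ be a shortest path in $Q$ joining two distinct marked colors. Then $\ell\le3$, and $j_1,\dots,j_{\ell-1}$ are unmarked.

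For $p\in[\ell]$, choose a new face $F_p$ at $u$ whose other two vertices have colors $j_{p-1}$ and $j_p$. Its chains are $K_{j_{p-1}}$, $K_{j_p}$ and some $j_{p-1}j_p$-chain $L_p$. Since $F_\ell$ is new and $K_{j_\ell}$ is seen, $L_\ell$ is unseen. Now append $F_1,\dots,F_\ell$ in this order. For $p<\ell$, the chain $K_{j_p}$ occurs for the first time at $F_p$. The chain $L_\ell$ occurs for the first time at $F_\ell$, because no chain of $F_1,\dots,F_{\ell-1}$ has the same pair of colors. So the sequence remains good. The chains that become seen are among $K_{j_1},\dots,K_{j_{\ell-1}},L_1,\dots,L_\ell$, and the claim follows.
\end{proof}

Let $c_{ij}$ be the number of $ij$-chains. For distinct colors $i,j,k$, let $c_{i|jk}$ be the number of components of $G_{ij}\cup G_{ik}$, a graph with vertex set $V_i\cup V_j\cup V_k$. The next lemma shows that each face of a good sequence saves one component.

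\begin{lemma}\label{lem:dimension}
Let $i,j,k$ be distinct colors, and suppose that exactly $r_{ijk}$ faces of some good sequence are colored with $i,j,k$. Then
\[
c_{i|jk}+c_{j|ik}+c_{k|ij}\le c_{ij}+c_{jk}+c_{ik}+1-r_{ijk}.
\]
\end{lemma}

\begin{proof}
We may assume that the colors are $1,2,3$. Let $H=G[V_1\cup V_2\cup V_3]$. We first check that $H$ is connected. Since $G_{45}$ is a forest, any two faces of $G$ are joined by a sequence of faces in which consecutive faces share an edge outside $G_{45}$. Such an edge has an end in $H$. Moreover, the vertices of $H$ on any one face are pairwise adjacent. So $H$ is connected, and it is clearly nonempty.

For $\{a,b,e\}=[3]$, let $W_a$ be the vector space of real functions on $V(H)$ that are constant on each component of $G_{ab}\cup G_{ae}$. Thus $\dim W_a=c_{a|be}$. Let $\mathcal C$ be the set of all 12-chains, 23-chains and 13-chains. Define a linear map
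\[
\Lambda\colon W_1\oplus W_2\oplus W_3\longrightarrow\mathbb R^{\mathcal C}
\]
as follows. The image of $(f_1,f_2,f_3)$ assigns the value of $f_1-f_2$ to each 12-chain, the value of $f_2-f_3$ to each 23-chain, and the value of $f_3-f_1$ to each 13-chain. This is well defined, since $f_a$ and $f_b$ are both constant on each $ab$-chain.

Suppose that $(f_1,f_2,f_3)\in\ker\Lambda$. Each vertex of $H$ lies in two members of $\mathcal C$, so $f_1=f_2=f_3$. This common function takes equal values at the ends of every edge of $H$, and is therefore constant. Hence $\dim\ker\Lambda=1$.

On a face colored with $1,2,3$, each $f_a$ is constant, because the vertex of color $a$ is adjacent to the other two. Consequently, for every vector in the image of $\Lambda$, the three coordinates indexed by the chains of this face sum to zero. The $r_{123}$ equations arising from the good sequence are linearly independent, as each involves a coordinate that is absent from the earlier ones. So the image has dimension at most $|\mathcal C|-r_{123}$, and the inequality follows from the rank--nullity theorem.
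\end{proof}

For distinct $j,k\in[5]$, let $\psi_{j\to k}$ be the 4-coloring obtained from $\psi$ by giving color $k$ to all vertices of $V_j$. In general it is not proper.

\begin{proposition}\label{pro:merge}
Summing over all twenty ordered pairs $(j,k)$ of distinct colors, we have
\[
\sum_{(j,k)}c(G,\psi_{j\to k})\le\frac{60n+432-6t}{5}.
\]
\end{proposition}

\begin{proof}
If $\{a,b,e\}=[5]\setminus\{j,k\}$, then
\[
c(G,\psi_{j\to k})=c(G,\psi_{k\to j})=(c_{ab}+c_{be}+c_{ae})+(c_{a|jk}+c_{b|jk}+c_{e|jk}).
\]
We sum this over the ten unordered pairs $\{j,k\}$. Each pair of colors lies in three triples, so by~\eqref{eq:chains} the first brackets sum to $3(n+6)$. The second brackets contain each of the thirty numbers $c_{i|jk}$ once. Take a good sequence of length $r\ge(3t+14)/5$ from Lemma~\ref{lem:good}. Applying Lemma~\ref{lem:dimension} to all ten triples of colors shows that the second brackets sum to at most $3(n+6)+10-r$. The sum over ordered pairs is therefore at most
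\[
2(6n+46-r)\le\frac{60n+432-6t}{5}.\qedhere
\]
\end{proof}

\section{Upper and lower bounds for $m'_4(G)$}\label{sec:four}

Proposition~\ref{pro:merge} gains nothing from deficient vertices, so we choose their colors individually. We first record the effect of coloring a single vertex.

Let $G$ be a plane triangulation on at least four vertices, and let $H$ be an induced subgraph containing a vertex $v$ and all its neighbors. Let $\varphi\colon V(H-v)\to[4]$ be a coloring. For distinct $i,j\in[4]$, let $g_{ij}$ be the number of $ij$-chains of $(H-v,\varphi)$ that contain a neighbor of $v$ of color $j$, and put $g_i=\sum_{j\ne i}g_{ij}$. If $v$ receives color $i$, then for each $j\ne i$ it forms a single chain together with these $g_{ij}$ chains. The resulting coloring of $H$ therefore has
\begin{equation}\label{eq:insert}
c(H-v,\varphi)+3-g_i
\end{equation}
chains.

\begin{lemma}\label{lem:insert}
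In this setting, suppose that $\varphi$ is proper on the link of $v$ and that the colors $1,2,3$ all occur on it. Then $g_4\ge3$. If, in addition, color $4$ does not occur on the link, then the following hold.
\begin{enumerate}
\item[\textup{(a)}] If $d(v)\le4$, then $g_1=g_2=g_3=2$.
\item[\textup{(b)}] If $d(v)\ge5$, then $g_i\ge4$ for some $i\in[4]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion holds because $g_{41},g_{42},g_{43}\ge1$.

(a) Up to symmetry, the colors on the link read $1,2,3$ or $1,2,1,3$. In the second case, the two vertices of color $1$ have a common neighbor of color $2$ and a common neighbor of color $3$. So in both cases $g_{ij}=1$ for all distinct $i,j\in[3]$, while $g_{i4}=0$.

(b) We first show that, after permuting the colors $1,2,3$, the link contains vertices $x,y,x',y'$ in this cyclic order with colors $1,2,1,2$. Some color, say $1$, occurs at least twice. Deleting the vertices of color $1$ splits the link into at least two paths. If some color occurs on two of these paths, we are done. Otherwise there are exactly two paths, each of a single color. Each is then a single vertex, and $d(v)=4$, a contradiction.

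If $x,x'$ lie in different 14-chains, or $y,y'$ lie in different 24-chains, then $g_4\ge4$. Otherwise we use Kempe's planarity argument. There is a path from $x$ to $x'$ in $H-v$ with colors $1$ and $4$. Together with $v$ it forms a cycle separating $y$ from $y'$. Hence $y$ and $y'$ lie in different 23-chains of $H-v$, and $g_{32}\ge2$. By symmetry $g_{31}\ge2$, so $g_3\ge4$.
\end{proof}

\begin{theorem}\label{thm:four}
Every planar graph $G$ on $n\ge4$ vertices satisfies $m'_4(G)\le(36n-120)/65$.
\end{theorem}

\begin{proof}
We may assume that $G$ is a plane triangulation. By~\eqref{eq:count}, every 4-coloring $\varphi$ of $G$ satisfies
\begin{equation}\label{eq:six}
m'_4(G)+6\le c(G,\varphi).
\end{equation}
Let $\psi$, $V_i$ and $t$ be as in Section~\ref{sec:merge}. Let $S_1$ be the set of deficient vertices of degree at most $4$, and $S_2$ the set of deficient vertices of degree at least $5$. Then $t+|S_1|+|S_2|=n$. We construct two families of 4-colorings. In both, only the vertices of one class $V_j$ change color. Since $V_j$ is independent, the link of each such vertex keeps its colors from $\psi$, so Lemma~\ref{lem:insert} applies after renaming colors.

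\smallskip\noindent
\textbf{First family.} For each ordered pair $(j,k)$, start with $\psi_{j\to k}$. Consider in turn the vertices $v\in S_1\cap V_j$ that have a neighbor in $V_k$, and change the color of $v$ from $k$ to its missing color $e$. At that moment $g_k=2$ and $g_e\ge3$, by Lemma~\ref{lem:insert} with $H=G$. So by~\eqref{eq:insert} the number of chains drops by at least one. Each vertex of $S_1$ is recolored in this way for exactly three pairs $(j,k)$. Summing \eqref{eq:six} over the twenty resulting colorings and using Proposition~\ref{pro:merge}, we get
\[
20\bigl(m'_4(G)+6\bigr)\le\frac{60n+432-6t}{5}-3|S_1|,
\]
that is,
\begin{equation}\label{eq:first}
100\,m'_4(G)\le60n-168-6t-15|S_1| .
\end{equation}

\smallskip\noindent
\textbf{Second family.} Here we refine the averaging argument of~\cite{LSZ}. Fix $j\in[5]$. The restriction of $\psi$ to $G-V_j$ is an acyclic 4-coloring, so its number of chains is
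\[
3\bigl(n-|V_j|\bigr)-\Bigl(3n-6-\sum_{v\in V_j}d(v)\Bigr)=6+\sum_{v\in V_j}\bigl(d(v)-3\bigr).
\]
Put the vertices of $V_j$ back one at a time, giving each a color $i\ne j$ that maximizes $g_i$. By Lemma~\ref{lem:insert} and~\eqref{eq:insert}, the number of chains never increases, and it drops by at least one at each vertex of $S_2$. Thus \eqref{eq:six} gives
\[
m'_4(G)\le\sum_{v\in V_j}\bigl(d(v)-3\bigr)-|S_2\cap V_j| .
\]
The degrees in $G$ sum to $6n-12$, so summing over $j$ yields
\begin{equation}\label{eq:second}
5\,m'_4(G)\le3n-12-|S_2| .
\end{equation}

\smallskip
Adding six times \eqref{eq:second} to \eqref{eq:first}, we obtain
\[
130\,m'_4(G)\le78n-240-6\bigl(t+|S_1|+|S_2|\bigr)=72n-240 .\qedhere
\]
\end{proof}

We turn to the lower bound. The examples in~\cite{LSZ} consist of edge-disjoint octahedra. Ours also consist of octahedra, but consecutive ones share a triangle. The task is to show that the sharing does not reduce the number of edges to be removed.

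\begin{theorem}\label{thm:lower}
For every $n\ge3$ there is a planar graph $G$ on $n$ vertices with $m'_4(G)\ge\lfloor(n-3)/3\rfloor$.
\end{theorem}

\begin{proof}
Let $D_q$ consist of disjoint triangles $T_i=x_iy_iz_i$ for $0\le i\le q$, where for $i\ge1$ each vertex of $T_i$ is joined to the two vertices of $T_{i-1}$ denoted by a different letter. Drawing the triangles nested shows that $D_q$ is a plane triangulation on $3q+3$ vertices. Since we may add one or two isolated vertices, it suffices to prove that $m'_4(D_q)\ge q$. We use induction on $q$, the case $q=0$ being trivial.

Let $q\ge1$, and suppose that removing $\mu$ edges from $D_q$ leaves a graph $H$ with an acyclic 4-coloring $\varphi$. Write $T_{q-1}=xyz$, $T_q=x'y'z'$ and $H'=H-V(T_q)$. If one of the nine edges incident with $T_q$ was removed, then $\mu\ge1+m'_4(D_{q-1})\ge q$. So assume that all nine edges lie in $H$, and that $x',y',z'$ have colors $1,2,3$, respectively. Then
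\[
\varphi(x)\in\{1,4\},\qquad\varphi(y)\in\{2,4\},\qquad\varphi(z)\in\{3,4\}.
\]
By symmetry there are three cases.

\smallskip\noindent
\textbf{Case 1:} $\varphi(x)=1$ and $\varphi(y)=2$. The path $xy'x'y$ is 2-colored in $H$, so $x$ and $y$ lie in different 12-chains of $H'$. Hence $xy\notin E(H')$, and $\varphi$ is acyclic on $H'+xy$. It follows that $\mu-1\ge m'_4(D_{q-1})\ge q-1$.

\smallskip\noindent
\textbf{Case 2:} $\varphi(x)=\varphi(y)=4$ and $\varphi(z)=3$. The path $xz'y$ is 2-colored in $H$, so $x$ and $y$ lie in different 34-chains of $H'$. One of them, say $x$, is not in the 34-chain of $H'$ containing $z$. Hence $xz\notin E(H')$, and $\varphi$ is acyclic on $H'+xz$. Again $\mu-1\ge q-1$.

\smallskip\noindent
\textbf{Case 3:} $\varphi(x)=\varphi(y)=\varphi(z)=4$. All three edges of $T_{q-1}$ were removed. Thus $\mu\ge3$ if $q=1$, and $\mu\ge3+m'_4(D_{q-2})\ge q+1$ if $q\ge2$.
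\end{proof}

Theorem~\ref{thm:three} determines the maximum of $m'_3$ over planar graphs on $n$ vertices exactly. We have not determined the corresponding maximum of $m'_4$: Theorems~\ref{thm:four} and~\ref{thm:lower} only place it between $\lfloor(n-3)/3\rfloor$ and $(36n-120)/65$. We conjecture that the lower bound is the true value.

\end{document}
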